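# A short proof of the equality case in the uncertainty principle for the short-time Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola determined all pairs $f,g$ on $\mathbb Z_N$ whose short-time Fourier transform $V_gf$ is nonzero at exactly $N$ points, the minimum possible. We prove his theorem in about a page, using only Plancherel's identity and the Cauchy–Schwarz inequality. The key observation is that the support of an extremal window, once translated to contain $0$, is closed under addition for a direct reason. No structure theory of subgroups of phase space is needed. The same argument gives the extremals on every locally compact Abelian group.

## 1. Introduction

### The theorem

Let $N\ge1$ and $\omega=e^{2\pi i/N}$. On $\ell^2(\mathbb Z_N)$, with counting measure, define the unitary operators
$$T_jf(\ell)=f(\ell-j),\qquad M_kf(\ell)=\omega^{k\ell}f(\ell),\qquad \pi(j,k)=M_kT_j .$$
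The short-time Fourier transform and its support are
$$V_gf(z)=N^{-1/2}\langle f,\pi(z)g\rangle,\qquad S(f,g)=\{z\in\mathbb Z_N\times\mathbb Z_N: V_gf(z)\neq0\}.$$
Krahmer, Pfander and Rashkov [7] proved that $|S(f,g)|\ge N$ whenever $f,g\ne0$.

For $N=ab$, let $H_a$ be the subgroup of $\mathbb Z_N$ generated by $a$. For $p\in\mathbb Z$, let $h_{p,a}$ be the *chirp* that vanishes outside $H_a$ and satisfies
$$h_{p,a}(na)=\exp\!\big(\pi i\,p\,n^2(1+b)/b\big)\qquad(n\in\mathbb Z).$$
This is well defined: replacing $n$ by $n+b$ adds $\pi i p\,\big(2n(1+b)+b(1+b)\big)\in2\pi i\mathbb Z$ to the exponent. In the notation of [8], $h_{p,a}=C_{p,a}\chi_{H_a}$.

**Theorem 1** (Nicola [8]). *For $f,g\in\ell^2(\mathbb Z_N)$, the following are equivalent.*

* **(a)** $|S(f,g)|=N$.
* **(b)** *$S(f,g)$ is a coset of a subgroup of $\mathbb Z_N\times\mathbb Z_N$ of order $N$.*
* **(c)** *There are a factorization $N=ab$, an integer $p\in\{0,\dots,b-1\}$, points $\lambda,\mu\in\mathbb Z_N\times\mathbb Z_N$ and constants $c_1,c_2\in\mathbb C\setminus\{0\}$ such that*
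$$g=c_1\pi(\lambda)h_{p,a},\qquad f=c_2\pi(\mu)g .$$

*In case* (c), *$S(f,g)=\mu+H_{b,p}$, where $H_{b,p}$ is the subgroup generated by $(a,p)$ and $(0,b)$.*

### Previous proofs

Fernández, Galbis and Martínez [3] settled the case $|\operatorname{supp}f|+|\operatorname{supp}g|>N$. I know of four routes to the general case.

1. **The original proof** [8] shows that $S(g,g)$ is a subgroup and invokes the classification of subgroups of $\mathbb Z_N\times\mathbb Z_N$. It reduces to a product subgroup by intertwining relations for chirp operators. It then computes the ambiguity function $V_\gamma\gamma$ of the transformed window $\gamma$, and recovers $\gamma$ by a uniqueness theorem.

2. **Nicola's second proof** [9] covers all locally compact Abelian groups. It shows that $S(g,g)$ is a maximal isotropic subgroup and describes such subgroups by symmetric homomorphisms. It then applies an existence theorem for characters of second degree.

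3. **The stabilizer formalism.** Once $S(g,g)$ is known to be an isotropic subgroup of order $N$, one can recognize $g$ as a stabilizer state and apply a normal form theorem. Hostens, Dehaene and De Moor [6, Theorem 1] prove one using the Smith normal form. Bermejo-Vega and Van den Nest [1, Theorem 8] use a duality between two groups attached to the stabilizer. See also [10].

4. **Gowers norms.** An extremal window attains equality in $\|g\|_{U^3}\le\|g\|_2$. Eisner and Tao [2, Theorem 1.4] show that such functions are quadratic phases on cosets. Their proof uses Fournier's results on Young's inequality and an induction on the order of the norm.

### What is new

The contribution is the proof; the theorems are Nicola's. Routes 1–3 first analyse a subgroup of phase space and then work back to $g$. Route 4 rests on another extremal theorem. Both kinds of input are replaced here by one observation, which is Step 2 below:

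> Let $g$ be extremal with $g(0)\ne0$. If $g(j)\neq0$, then $g$ and $T_jg$ overlap. So some modulation of $T_jg$ is not orthogonal to $g$, and extremality makes it proportional to $g$.

Comparing supports in this proportionality shows that $\operatorname{supp}g$ is a subgroup. Comparing values gives a first-order recurrence, whose solutions are the modulated chirps. The group structure of $S(g,g)$ is never used, and statement (b) comes out at the end from a geometric sum.

The proof therefore needs no classification or duality theory for subgroups of phase space, no isotropy, no metaplectic reduction, and no recovery of a function from its ambiguity function.

Step 1 is the equality case of the argument in [7], as in [8]. Reading a quadratic phase off an eigenvalue equation is familiar from the stabilizer literature [1]. Determining the support before the phase is also the order followed by Gross [5], with different tools, in his proof of the discrete Hudson theorem.

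## 2. Proof of Theorem 1

Write $u\sim v$ if $u$ is a nonzero scalar multiple of $v$. We use two direct consequences of the definitions.

First, $T_jM_k=\omega^{-jk}M_kT_j$, so $\pi(z)\pi(w)\sim\pi(z+w)$. Since these operators are unitary,
$$S\big(\pi(z)f,\pi(w)g\big)=z-w+S(f,g).\tag{1}$$

Second, let $h=h_{p,a}$. Expanding $(n-m)^2$ gives $h(na-ma)=h(ma)\,\omega^{-mp\cdot na}\,h(na)$. Hence
$$M_{mp}T_{ma}h\sim h\qquad(m\in\mathbb Z).\tag{2}$$

### (a) ⇒ (c)

**Step 1: each time-frequency shift of $g$ is orthogonal or proportional to $f$.**
By (a), $f$ and $g$ are nonzero, so we may assume $\|f\|=\|g\|=1$. Plancherel's identity for the function $f\,\overline{T_jg}$ reads
$$\sum_k|\langle f,M_kT_jg\rangle|^2=N\sum_\ell|f(\ell)|^2\,|g(\ell-j)|^2.\tag{3}$$
Summing over $j$ gives $\sum_z|\langle f,\pi(z)g\rangle|^2=N$. This sum has exactly $N$ nonzero terms, and each is at most $1$ by Cauchy–Schwarz. So each equals $1$, and therefore
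$$f\sim\pi(z)g\qquad\text{for every }z\in S(f,g).\tag{4}$$

In particular $f\sim\pi(\mu)g$ for some $\mu$, and it remains to identify $g$. Choose $t$ with $g(t)\ne0$. By (1), the pair $(T_{-t}g,T_{-t}g)$ also satisfies (a). Passing to this pair, we may assume that $f=g$ and $g(0)\neq0$.

**Step 2: the support of $g$ is a subgroup.**
Let $A=\operatorname{supp}g$ and $j\in A$. On the right of (3), the term $\ell=j$ is $|g(j)|^2|g(0)|^2>0$. So some term on the left is nonzero, and (4) gives
$$g\sim M_kT_jg\qquad\text{for some }k.\tag{5}$$
Comparing supports gives $A=A+j$. Thus $A$ is a nonempty subset of $\mathbb Z_N$ closed under addition. It is therefore a subgroup, so $A=H_a$ for some factorization $N=ab$.

**Step 3: $g$ is a modulated chirp.**
Take $j=a$ in (5). Since $\omega^{b\ell}=1$ for $\ell\in H_a$, we may replace $k$ by its remainder $p\in\{0,\dots,b-1\}$ modulo $b$. Put $h=h_{p,a}$. By (5) and (2),
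$$g\sim M_pT_ag\qquad\text{and}\qquad h\sim M_pT_ah .$$
Divide the first relation by the second on $H_a$. The sequence $u(n)=g(na)/h(na)$ then satisfies $u(n)=r\,u(n-1)$ for a constant $r$. It is nonzero and $b$-periodic, so $r^b=1$, that is, $r=\omega^{qa}$ for some integer $q$. Hence $u(n)=u(0)\,\omega^{q\cdot na}$, which says that $g\sim M_qh$.

The original window is therefore a nonzero multiple of $T_tM_qh\sim\pi(t,q)h$. This proves (c).

### (c) ⇒ (b)

Let $h=h_{p,a}$. By (1), $S(f,g)=\mu+S(g,g)=\mu+S(h,h)$.

If $j\notin H_a$, then $h$ and $T_jh$ have disjoint supports, so $(j,k)\notin S(h,h)$ for every $k$.

If $j=ma$, then $M_kT_jh\sim M_{k-mp}h$ by (2), and
$$\langle h,M_{k-mp}h\rangle=\sum_{n=0}^{b-1}e^{-2\pi i(k-mp)n/b}.$$
This sum is nonzero exactly when $k\equiv mp\pmod b$. Thus
$$S(h,h)=\{(ma,\,mp+nb):m,n\in\mathbb Z\}=H_{b,p}.$$
This subgroup has $b$ possible first coordinates and $a$ points above each, so its order is $N$. This proves (b) and the last assertion of the theorem.

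### (b) ⇒ (a)

A coset of a subgroup of order $N$ has $N$ elements. ∎

## 3. The same proof on locally compact Abelian groups

This section is not needed for Theorem 1. It shows that Step 2 also replaces the structure theory used in [9] to find the extremal functions in general.

Let $G$ be a locally compact Abelian group. Normalize the Haar measures on $G$ and on its character group $\widehat G$ so that Plancherel's identity holds, and write $|E|$ for the measure of a set $E$. For $f,g\in L^2(G)$, put
$$\pi(y,\xi)g=\xi\cdot T_yg,\qquad V(z)=\langle f,\pi(z)g\rangle,\qquad S(f,g)=\{z\in G\times\widehat G:V(z)\ne0\}.$$
Formula (1) holds as before. Besides basic Fourier analysis on $G$, we use two standard facts [4]: $V$ is continuous, and $\int|V|^2=\|f\|^2\|g\|^2$.

Following [9], call a continuous function $h:G\to\mathbb C$ a *subcharacter of second degree* if there is a compact open subgroup $H$ such that:

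* $|h|$ is the indicator function of $H$;
* for each $y\in H$, the function $x\mapsto h(x+y)/\big(h(x)h(y)\big)$ is a character of $H$.

**Theorem 2** (Nicola [9]). *We have $|S(f,g)|=1$ if and only if $g\sim T_th$ and $f\sim\pi(\mu)g$ for some $t\in G$, some $\mu\in G\times\widehat G$ and some subcharacter of second degree $h$.*

**Proof.** Suppose that $S=S(f,g)$ has measure $1$, and normalize so that $\|f\|=\|g\|=1$. The function $1-|V|^2$ is continuous and nonnegative, and its integral over the open set $S$ is $0$. So $|V|=1$ on $S$, and (4) holds. As in Step 1, $f\sim\pi(\mu)g$ for some $\mu$, and we may assume $f=g$.

The only additional point is that $g$ has a continuous representative. Since $S(g,g)$ is an open neighbourhood of the identity, (4) gives $T_yg\sim g$ for all $y$ in a neighbourhood $U$ of $0$. For $\varphi\in C_c(G)$ supported in $U$, the continuous function $\varphi*g=\int\varphi(y)T_yg\,dy$ is therefore a multiple of $g$. This multiple is nonzero when $\varphi$ is a suitable member of an approximate identity. So we may take $g$ continuous. After translating and rescaling, we may also assume $g(0)=1$.

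Now repeat Step 2. Let $H$ be the open set $\{g\neq0\}$, and let $y\in H$. The function $g\,\overline{T_yg}$ is continuous, integrable and nonzero at $y$, so its Fourier transform does not vanish identically. By (4), $T_yg\sim\xi g$ for some character $\xi$, and by continuity this holds pointwise. Hence $H+y=H$, or equivalently $H-y=H$, for every $y\in H$. So $H$ is a subgroup.

For $y\in H$, apply the same proportionality to $-y$. It gives a constant $c$ and a character $\xi$ such that
$$g(x+y)=c\,\xi(x)\,g(x)\qquad(x\in G).$$
Taking $L^2$ norms gives $|c|=1$, and taking $x=0$ gives $c=g(y)$. Thus $|g|$ is the indicator function of $H$, and $g(x+y)/\big(g(x)g(y)\big)=\xi(x)$ for $x\in H$. Since $g\in L^2(G)$, the open subgroup $H$ has finite Haar measure and is therefore compact. So $g$ is a subcharacter of second degree.

Conversely, by (1) it suffices to show that $|S(h,h)|=1$ for a subcharacter of second degree $h$ with support $H$. If $y\notin H$, then $h$ and $T_yh$ have disjoint supports. If $y\in H$, then $T_yh\sim\eta_yh$ on $H$ for some character $\eta_y$ of $H$. By orthogonality of characters, $(y,\xi)\in S(h,h)$ exactly when $\xi|_H=\overline{\eta_y}$. These $\xi$ form a coset of the annihilator $H^\perp$. Hence $|S(h,h)|=|H|\,|H^\perp|=1$, where the last equality is Plancherel's identity for the indicator function of $H$. ∎
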